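\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clconv}{\overline{conv}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[Daugavet- and Delta-points beyond proper metric spaces]{Daugavet- and Delta-points in spaces of Lipschitz functions beyond proper metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Veeorg showed that Daugavet-points, $\Delta$-points and their $w^*$-versions coincide in $\Lip_0(M)$ when $M$ is proper, and she described them by sequences of molecules. We give a metric characterization of each of the four notions for an arbitrary metric space. We then prove that Daugavet- and $\Delta$-points coincide with their respective $w^*$-versions whenever $M$ is stable, in particular for all subsets of $L_p$, $1\le p<\infty$. This is sharp: for instance, a Banach space is stable if and only if $w^*$-$\Delta$-points and $\Delta$-points agree over each of its subsets. Finally, the set of Daugavet-points can be complete coanalytic, so in general it cannot be described by the existence of suitable sequences of molecules.
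\end{abstract}

\maketitle

\section{Introduction}

For a Banach space $X$, a point $x\in S_X$ and $\eps>0$, put
\[\Delta_\eps(x)=\{y\in B_X\colon \|x-y\|\ge 2-\eps\}.\]
In the terminology of \cite{AHLP}, the point $x$ is
\begin{enumerate}
\item a \emph{Daugavet-point} if $\clconv\Delta_\eps(x)=B_X$ for all $\eps>0$;
\item a \emph{$\Delta$-point} if $x\in\clconv\Delta_\eps(x)$ for all $\eps>0$.
\end{enumerate}
In a dual space, taking $w^*$-closed convex hulls instead defines \emph{$w^*$-Daugavet-points} and \emph{$w^*$-$\Delta$-points}.

Let $(M,d)$ be a metric space with a base point $0$. The real Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant, form the Banach space $\Lip_0(M)$. It is the dual of the closed span $\mathcal F(M)$ of the evaluations $\delta_x$, and on its bounded sets $w^*$-convergence is pointwise convergence. The \emph{molecules} are the norm one elements $m_{uv}=(\delta_u-\delta_v)/d(u,v)$, $u\ne v$. For this background we refer to \cite{Weaver}.

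Daugavet-points of $\Lip_0(M)$ were first considered in \cite{JRZ}. Haller, Ostrak and P\~oldvere proved that $f\in S_{\Lip_0(M)}$ is a Daugavet-point if it is almost normed by molecules $m_{uv}$ with $d(u,v)$ arbitrarily small \cite[Theorem~1.4]{HOP}. Veeorg \cite[Theorem~4.7]{Vee} then settled the case where $M$ is proper, that is, where closed balls are compact. There the four notions are equivalent, and they hold exactly when, for each $\eps>0$, there are molecules with $f(m_{u_iv_i})>1-\eps$ such that $d(u_i,v_i)\to0$ or $\{u_i,v_i\colon i\in\N\}$ is unbounded. She obtained the same conclusion under a finiteness assumption on the denting points of $B_{\mathcal F(M)}$ \cite[Theorem~4.9]{Vee}, and showed that the four notions differ in general \cite[Examples~5.9 and~5.10]{Vee}.

The closest later work that we know of concerns diameter two properties of the whole space. Haller, Kaasik and Ostrak separated these properties from their $w^*$-versions, and showed that the norm versions hold over all infinite subsets of $\ell_1$ \cite{HKO1}. In \cite{HKO2} they characterized several of the $w^*$-versions by trapezoid inequalities, which originate in \cite{PRZ}, and two of the norm versions by conditions on finitely additive measures. Our aim is to find out what becomes of Veeorg's theorem without properness.

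Section~2 collects the known tools for modifying a Lipschitz function on a small set.

In Section~3 we characterize all four kinds of points over every metric space (Theorem~\ref{thm:general}). The conditions are inequalities between distances and values of Lipschitz functions, and they involve neither $\Lip_0(M)^*$ nor measures. Three of them come from duality for transport problems. The one for Daugavet-points needs a variational argument.

In Section~4 we extend the equivalence between the norm versions and the $w^*$-versions from proper spaces to all stable metric spaces (Theorem~\ref{thm:stable}). These include all subsets of Hilbert spaces and of $L_p$, $1\le p<\infty$. Over such spaces both Daugavet- and $\Delta$-points can therefore be tested on finite sets.

Section~5 shows that no more can be expected. A metric space $Z$ is stable if and only if either of the two equivalences holds over all subsets of $Z\oplus_\infty\R$. For a Banach space $X$, the equivalence of $\Delta$-points and $w^*$-$\Delta$-points over all subsets of $X$ characterizes stability, whereas the equivalence of $\Delta$-points and Daugavet-points characterizes finite dimension.

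One might hope to describe Daugavet-points in general, as in the proper case, by the existence of certain sequences of molecules. In Section~6 we disprove this by constructing a countable metric space over which the set of Daugavet-points is not analytic.

All Banach spaces are real. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$, abbreviate $B_{\Lip_0(M)}$ to $\B$, and denote closed balls in $M$ by $B(x,r)$. A Lipschitz function $h$ with $h(0)\neq0$ represents the element $h-h(0)$ of $\Lip_0(M)$.

\section{Definitions and preliminary results}

For $x^*\in S_{X^*}$ and $\alpha>0$, the set $S(x^*,\alpha)=\{y\in B_X\colon x^*(y)>1-\alpha\}$ is a \emph{slice}. By the Hahn--Banach theorem, $x$ is a Daugavet-point if and only if each $\Delta_\eps(x)$ meets each slice. For $f\in S_{\Lip_0(M)}$ we take $S(f,\alpha)$ in $\mathcal F(M)$. Since molecules are norming, for $h\in\Delta_\eps(f)$ and $\eps'>\eps$ there are $u\ne v$ with
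\begin{equation}\label{eq:flip}
f(m_{uv})>1-\eps'\quad\text{and}\quad h(m_{vu})>1-\eps'.
\end{equation}

The next three lemmas are essentially contained in the arguments of \cite{HOP} and \cite[Section~4]{Vee}; see also \cite[Section~3]{HKO2}. We prove them in the form that we need.

\begin{lem}\label{lem:measure}
For every $F\in S_{\Lip_0(M)^*}$ there is a finitely additive measure $\nu\ge0$ on the power set of $M$ with $\nu(M)\le2$ such that $|F(g)-F(h)|\le2\nu(A)$ whenever $g$ and $h$ are $1$-Lipschitz and agree outside $A$.
\end{lem}

\begin{proof}
Let $\widetilde M=\{(x,y)\in M^2\colon x\ne y\}$. De Leeuw's map $h\mapsto(h(m_{xy}))_{(x,y)}$ embeds $\Lip_0(M)$ isometrically into $\ell_\infty(\widetilde M)$. Hence $F$ is given by a finitely additive measure $\omega$ on $\widetilde M$ of total variation $1$. Put
\[\nu(A)=|\omega|\big(\{(x,y)\colon x\in A\}\big)+|\omega|\big(\{(x,y)\colon y\in A\}\big).\qedhere\]
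\end{proof}

In particular, if $g$ and $h_1,h_2,\dots$ are $1$-Lipschitz and the sets $\{h_i\ne g\}$ are pairwise disjoint, then $h_i\to g$ weakly.

\begin{lem}\label{lem:patch}
Let $g\colon M\to\R$ be $1$-Lipschitz, $A\subseteq M$, $u\ne v$ and $s\le d(u,v)$. A $1$-Lipschitz function $h$ with $h=g$ outside $A$ and $h(v)-h(u)\ge s$ exists if and only if
\[g(x)-g(y)+s\le d(x,u)+d(y,v)\qquad\text{for all }x,y\in M\setminus A.\]
\end{lem}

\begin{proof}
For necessity, add the inequalities $h(x)-h(u)\le d(x,u)$ and $h(v)-h(y)\le d(y,v)$. Conversely, choose $t\in\R$ with $g(x)-d(x,u)\le t\le g(y)+d(y,v)-s$ for all $x,y\notin A$, and let
\[h=\max\big\{t+s-d(\cdot,v),\ \min\{g,\ t+d(\cdot,u)\}\big\}.\]
Then $h=g$ outside $A$, $h(v)\ge t+s$ and $h(u)\le t$.
\end{proof}

Call a set $P$ of molecules \emph{confined} if there are $\theta,r>0$ such that $d(u,v)\ge\theta$ and $u,v\in B(0,r)$ for all $m_{uv}\in P$.

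\begin{lem}\label{lem:escape}
If a set $P$ of molecules is not confined and $\gamma\in(0,1)$, then
\[\{h\in\B\colon h(m_{vu})\ge\gamma\text{ for some }m_{uv}\in P\}\]
is weakly dense in $\B$.
\end{lem}

\begin{proof}
As $\gamma$ may be increased, it is enough to show that the weak closure contains $\gamma g$ for each $g\in\B$. Let $c=(1-\gamma)/4$. For $u\ne v$ and a point $z$ of the completion of $M$, put
\[\rho=d(u,z)+d(v,z),\qquad A=\{x\in M\colon c\rho\le d(x,z)\le\rho/c\}.\]
If $x,y\notin A$ and $\tau=d(x,z)+d(y,z)$, then $\min\{\rho,\tau\}\le2c\max\{\rho,\tau\}$, so
\[d(x,u)+d(y,v)\ge|\rho-\tau|\ge\gamma(\rho+\tau)\ge\gamma\big(d(u,v)+d(x,y)\big).\]
Lemma~\ref{lem:patch} gives a $1$-Lipschitz $h$ with $h=\gamma g$ outside $A$ and $h(m_{vu})\ge\gamma$.

It remains to find $m_{u_iv_i}\in P$ and points $z_i$ for which the corresponding sets $A_i$ are pairwise disjoint. There is a sequence in $P$ with $d(u_i,0)+d(v_i,0)\to\infty$ or with $d(u_i,v_i)\to0$. In the first case take $z_i=0$, so that $\rho_i\to\infty$. In the second case we may assume that $(u_i)$ is either Cauchy or uniformly separated. Take $z_i=\lim_ju_j$ or $z_i=u_i$, respectively, so that $0<\rho_i\to0$. In all cases a subsequence of $(A_i)$ is pairwise disjoint.
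\end{proof}

\section{Daugavet- and Delta-points over arbitrary metric spaces}

Throughout this section $f\in S_{\Lip_0(M)}$ and $\eps\in(0,1/2)$. For $u\ne v$ define
\begin{align*}
c^\eps_{uv}(x,y)&=d(x,u)+d(y,v)-(1-2\eps)d(u,v),\\
d^\eps_{uv}(x,y)&=\min\{d(x,y),\,c^\eps_{uv}(x,y)\},\\
H^\eps_{uv}&=\{h\in\B\colon h(m_{vu})\ge1-2\eps\}.
\end{align*}
The set $H^\eps_{uv}$ is convex and $w^*$-compact, and by Lemma~\ref{lem:patch},
\begin{equation}\label{eq:cost}
h(x)-h(y)\le d^\eps_{uv}(x,y)\qquad(h\in H^\eps_{uv},\ x,y\in M).
\end{equation}

We begin with Daugavet-points. For $g\in\B$ let
\[\sigma_g(x,y)=\inf\sum_{j=1}^n\big(d(p_{j-1},p_j)-|g(p_{j-1})-g(p_j)|\big),\]
where the infimum is over all finite chains $x=p_0,\dots,p_n=y$ in $M$. This is the largest pseudometric dominated by $d(x,y)-|g(x)-g(y)|$. It comes from Farmer's description \cite{Far} of the extreme points of $\B$, which are the functions with $\sigma_g=0$. We need functions of norm less than one for which $\sigma_g$ is small on average.

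\begin{lem}\label{lem:var}
Let $F\in S_{\Lip_0(M)^*}$, $G\in\Lip_0(M)^*$ and $\delta>0$. There is $g\in S(F,\eps)$ with $\|g\|<1$ and $G(\sigma_g(\cdot,0))<\delta$.
\end{lem}

\begin{proof}
Let $s(\alpha)=\sup G(S(F,\alpha))$ and $s_0=\inf_{\alpha>0}s(\alpha)$. Choose $\alpha\in(0,\eps)$ with $s(2\alpha)<s_0+\delta/2$, and then $g\in S(F,\alpha)$ with $\|g\|<1$ and $G(g)>s_0-\delta/2$. The function $k=\sigma_g(\cdot,0)$ satisfies $|k(x)-k(y)|\le d(x,y)-|g(x)-g(y)|$, so $g\pm k\in\B$. Thus
\[F(g+k)=2F(g)-F(g-k)>1-2\alpha,\]
and $G(k)\le s(2\alpha)-G(g)<\delta$.
\end{proof}

\begin{prop}\label{prop:daug}
The function $f$ is a Daugavet-point if and only if for every $\eps$ and every $g\in\Lip_0(M)$ with $\|g\|<1$ there are $m_{u_1v_1},\dots,m_{u_nv_n}\in S(f,\eps)$ such that
\begin{equation}\label{eq:daug}
\frac1n\sum_{i=1}^n\big(g(x)-g(y)-c^\eps_{u_iv_i}(x,y)\big)^+\le\sigma_g(x,y)\qquad\text{for all }x,y\in M.
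\end{equation}
\end{prop}

\begin{proof}
Suppose that $f$ is a Daugavet-point. Let $O$ be the set of all $h$ with $\|h\|<1$ such that $h(m_{vu})>1-2\eps$ for some $m_{uv}\in S(f,\eps)$. This set is open, and its closure contains $\Delta_{\eps/2}(f)$ by \eqref{eq:flip}. So $\conv O$ is an open convex set with closure $\B$, that is, it is the open unit ball. Hence $g$ is a convex combination of elements of $O$. Since $O$ is open, the coefficients can be taken rational. Allowing repetitions, we get $g=\frac1n\sum_{i=1}^nh_i$ with $h_i\in H^\eps_{u_iv_i}$ and $m_{u_iv_i}\in S(f,\eps)$.

The functions $k_i=h_i-g$ have sum zero, so
\[p(x,y):=\frac1n\sum_{i=1}^n\big(k_i(x)-k_i(y)\big)^+=\frac1{2n}\sum_{i=1}^n|k_i(x)-k_i(y)|\]
is a pseudometric. We have $k_i(x)-k_i(y)\le d(x,y)-(g(x)-g(y))$, and the right-hand side is nonnegative. By symmetry $p(x,y)\le d(x,y)-|g(x)-g(y)|$, and therefore $p\le\sigma_g$. Now \eqref{eq:daug} follows, because \eqref{eq:cost} gives
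\[g(x)-g(y)-c^\eps_{u_iv_i}(x,y)\le k_i(y)-k_i(x).\]

Conversely, assume the condition. If there is no $\eps$ for which the molecules in $S(f,\eps)$ form a confined set, then $f$ is a Daugavet-point by Lemma~\ref{lem:escape}. So let $\eps_0,\theta>0$ be such that $d(u,v)\ge\theta$ for all $m_{uv}\in S(f,\eps_0)$. Fix $\eps<\eps_0$ and $F\in S_{\Lip_0(M)^*}$, take $\nu$ from Lemma~\ref{lem:measure}, and put $\eta=\eps\theta$. Choose a ball $N=B(0,R)$ with $\nu(N)>\sup_{R'}\nu(B(0,R'))-\eps$. Then
\begin{equation}\label{eq:tail}
\nu(A\setminus N)<\eps\qquad\text{for every bounded }A\subseteq M.
\end{equation}
Lemma~\ref{lem:var}, applied to $G(h)=\int_Nh\,d\nu$, gives $g\in S(F,\eps)$ with $\|g\|<1$ and
\[\int_N\sigma_g(x,0)\,d\nu(x)<\eps^2\eta/4.\]

Take molecules satisfying \eqref{eq:daug} for this $g$. Integrate \eqref{eq:daug} over $x\in N$ and then over $y\in N$, using $\sigma_g(x,y)\le\sigma_g(x,0)+\sigma_g(y,0)$. (All integrands are bounded, and the order of integration is never changed.) For one of the molecules, say $m_{uv}$, we obtain
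\[\int_N\int_N\big(\varphi(x)-\psi(y)\big)^+\,d\nu(x)\,d\nu(y)\le\eps^2\eta,\]
where
\[\varphi(x)=g(x)-d(x,u),\qquad\psi(y)=g(y)+d(y,v)-(1-2\eps)d(u,v).\]
For $k\in\mathbb Z$ put $a_k=\nu(N\cap\{\varphi>k\eta\})$ and $b_k=\nu(N\cap\{\psi<k\eta\})$. The last estimate implies $a_kb_{k-1}\le\eps^2$ for all $k$. Since $\varphi$ and $\psi$ are bounded on $N$, there is $k_0$ with $b_{k_0-1}=0$, and there is a least $k>k_0$ with $a_k\le\eps$. Either $k-1=k_0$ or $a_{k-1}>\eps$, and in both cases $b_{k-2}\le\eps$.

The set $A=\{\varphi>k\eta\}\cup\{\psi<(k-2)\eta\}$ is bounded because $\|g\|<1$. Hence $\nu(A)\le3\eps$ by \eqref{eq:tail}. For $x,y\notin A$ we have $\varphi(x)-\psi(y)\le2\eta\le2\eps d(u,v)$, so
\[g(x)-g(y)+(1-4\eps)d(u,v)\le d(x,u)+d(y,v).\]
By Lemma~\ref{lem:patch} there is a $1$-Lipschitz $h$ with $h=g$ outside $A$ and $h(m_{vu})\ge1-4\eps$. Then $\|f-h\|>2-5\eps$ and $F(h)\ge F(g)-2\nu(A)>1-7\eps$. As $F$ and $\eps<\eps_0$ were arbitrary, $f$ is a Daugavet-point.
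\end{proof}

For $\Delta$-points we use a form of Kantorovich duality.

\begin{lem}\label{lem:dual}
For $x_1,\dots,x_n,y_1,\dots,y_n\in M$,
\[\max_{h\in H^\eps_{uv}}\sum_{j=1}^n\big(h(x_j)-h(y_j)\big)=\min_\pi\sum_{j=1}^nd^\eps_{uv}(x_j,y_{\pi(j)}),\]
where $\pi$ ranges over the permutations of $\{1,\dots,n\}$.
\end{lem}

\begin{proof}
The inequality $\le$ follows from \eqref{eq:cost}. By linear programming duality for the assignment problem, there are reals $a_j,b_l$ with $a_j-b_l\le d^\eps_{uv}(x_j,y_l)$ for all $j,l$ such that $\sum_j(a_j-b_j)$ equals the minimum. The function $h=\min_l\big(b_l+d^\eps_{uv}(\cdot,y_l)\big)$ is $1$-Lipschitz, with $h(x_j)\ge a_j$ and $h(y_j)\le b_j$. It belongs to $H^\eps_{uv}$, since for all $y$
\[d^\eps_{uv}(v,y)=d(v,y)\quad\text{and}\quad d^\eps_{uv}(u,y)\le d(v,y)-(1-2\eps)d(u,v).\qedhere\]
\end{proof}

We can now describe all four classes.

\begin{thm}\label{thm:general}
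Let $M$ be any metric space and let $f\in S_{\Lip_0(M)}$. Below, $\eps$ ranges over $(0,1/2)$.
\begin{enumerate}
\item $f$ is a $w^*$-Daugavet-point if and only if for every $\eps$, every finite $N\subseteq M$ containing $0$ and every extreme point $g$ of $B_{\Lip_0(N)}$ there is $m_{uv}\in S(f,\eps)$ with
\[(1-\eps)\big(g(x)-g(y)\big)\le c^\eps_{uv}(x,y)\qquad\text{for all }x,y\in N.\]
\item $f$ is a $w^*$-$\Delta$-point if and only if for every $\eps$, every $n\in\N$ and all $x_1,\dots,x_n$, $y_1,\dots,y_n$ in $M$ there is $m_{uv}\in S(f,\eps)$ with
\begin{equation}\label{eq:delta}
(1-\eps)\sum_{j=1}^n\big(f(x_j)-f(y_j)\big)\le\min_\pi\sum_{j=1}^nd^\eps_{uv}(x_j,y_{\pi(j)}).
\end{equation}
\item $f$ is a $\Delta$-point if and only if the condition in \textup{(2)} holds with $m_{uv}$ taken from a finite subset of $S(f,\eps)$ that does not depend on $n$ or on the points $x_j,y_j$.
\item $f$ is a Daugavet-point if and only if for every $\eps$ and every $g\in\Lip_0(M)$ with $\|g\|<1$ there are molecules in $S(f,\eps)$ satisfying \eqref{eq:daug}.
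\end{enumerate}
In each case it suffices to consider $\eps=1/3,1/4,\dots$.
\end{thm}

\begin{proof}
Part (4) is Proposition~\ref{prop:daug}. Let $H^\eps$ be the union of the sets $H^\eps_{uv}$ over $m_{uv}\in S(f,\eps)$. Using \eqref{eq:flip} and $(1-\eps)^2\ge1-2\eps$, we get
\begin{equation}\label{eq:sandwich}
(1-\eps)\Big(\Delta_{\eps/3}(f)+\frac\eps2\B\Big)\subseteq H^\eps\subseteq\Delta_{3\eps}(f).
\end{equation}

(1) Restriction maps $\B$ onto the polytope $B_{\Lip_0(N)}$ by McShane's extension theorem. If $f$ is a $w^*$-Daugavet-point, then the restrictions of the elements of $\Delta_{\eps/3}(f)$ have a dense convex hull in this polytope. Their closure therefore contains its vertex $g$. Thus $g$ is the restriction of an element of $\Delta_{\eps/3}(f)+\frac\eps2\B$, and the inequality follows from \eqref{eq:sandwich} and \eqref{eq:cost}.

Conversely, the condition and Lemma~\ref{lem:patch}, with $A=M\setminus N$, show that $(1-\eps)g$ extends to an element of $H^\eps$ for every $N$ and every vertex $g$. Hence $(1-\eps)\B\subseteq\clconv^{w^*}\Delta_{3\eps}(f)$. Let $\eps\to0$ and recall that the sets $\Delta_{3\eps}(f)$ decrease.

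(2) and (3). Let $\mu=\sum_j(\delta_{x_j}-\delta_{y_j})$. By Lemma~\ref{lem:dual}, inequality \eqref{eq:delta} says that $(1-\eps)f(\mu)\le h(\mu)$ for some $h\in H^\eps_{uv}$.

If $f$ is a $w^*$-$\Delta$-point, choose $h\in\Delta_{\eps/3}(f)$ with $h(\mu)\ge f(\mu)-\frac\eps2\|\mu\|$ and $k\in\B$ with $k(\mu)=\|\mu\|$. The function $(1-\eps)(h+\frac\eps2k)\in H^\eps$ then gives \eqref{eq:delta}. If $f$ is a $\Delta$-point, then $f\in\conv\Delta_{\eps/3}(f)+\frac\eps2\B$, so $(1-\eps)f\in\conv H^\eps$. This convex combination involves finitely many sets $H^\eps_{uv}$, and for each $\mu$ one of them gives \eqref{eq:delta}.

Conversely, suppose that \eqref{eq:delta} can always be achieved with a molecule from a set $P\subseteq S(f,\eps)$. The positive multiples of the elements $\mu$ are dense in $\mathcal F(M)$. By the Hahn--Banach theorem, $(1-\eps)f$ belongs to the $w^*$-closure of
\[\conv\bigcup_{m_{uv}\in P}H^\eps_{uv}.\]
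This set is contained in $\conv\Delta_{3\eps}(f)$, and it is $w^*$-compact if $P$ is finite. Letting $\eps\to0$ proves both remaining implications.

All the sufficiency arguments use only a sequence of values of $\eps$ tending to zero, which gives the last assertion.
\end{proof}

\begin{rem}
The description for proper $M$ recalled in the introduction follows quickly. In view of Lemma~\ref{lem:escape}, one has to show that $f$ is not a $w^*$-$\Delta$-point if the molecules in some $S(f,\eps_0)$ form a confined set, with constants $\theta,r$. By compactness there are $m_{x_1y_1},\dots,m_{x_ny_n}$ with $f(m_{x_jy_j})=1$ such that, for small $\eps$, each $m_{uv}\in S(f,\eps)$ satisfies $d(x_j,u)+d(y_j,v)<\theta/2$ for some $j$. Then $d^\eps_{uv}(x_j,y_j)\le0$ for this $j$. So the right-hand side of \eqref{eq:delta} is at most $\sum_jd(x_j,y_j)-\theta$, and \eqref{eq:delta} fails for small $\eps$.
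\end{rem}

\section{Equivalence with the weak-star versions over stable metric spaces}

A metric space is \emph{stable} if
\[\lim_i\lim_jd(p_i,q_j)=\lim_j\lim_id(p_i,q_j)\]
for all bounded sequences for which both sides exist. The notion goes back to Krivine and Maurey \cite{KM}, who proved that $L_p$ is stable for $1\le p<\infty$. Proper spaces are stable, and so are subsets of stable spaces. The link between stability and weak compactness is classical; see \cite{Meg} for another use of it in connection with Lipschitz-free spaces. We rely on two theorems of Grothendieck.
\begin{enumerate}
\item[(G1)] A bounded set $W\subseteq\ell_\infty(N)$ is relatively weakly compact if $\lim_i\lim_jw_i(x_j)=\lim_j\lim_iw_i(x_j)$ for all $(w_i)\subseteq W$ and $(x_j)\subseteq N$ for which both sides exist \cite{Gro}.
\item[(G2)] Every Radon probability measure on a weakly compact subset of a Banach space, with its weak topology, has norm separable support (see \cite{Lin}).
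\end{enumerate}

\begin{prop}\label{prop:stable}
Let $M$ be stable and let $f\in\Lip_0(M)$. For $t\ge0$ put $D_t=\{h\in\B\colon\|f-h\|>t\}$. If $0\le s<t$, then
\[\overline{D_t}^{\,w^*}\subseteq\overline{D_s}^{\,w}\qquad\text{and}\qquad\clconv^{w^*}D_t\subseteq\clconv D_s.\]
\end{prop}

\begin{proof}
We may assume that $D_t\ne\emptyset$. Let $P=\{m_{uv}\colon f(m_{uv})>t-1\}$. If $P$ is not confined, then $D_s$ is weakly dense in $\B$ by Lemma~\ref{lem:escape}, and both inclusions follow. So let $P$ be confined, with constants $\theta,r$. Fix $\gamma\in(0,1)$ and $\delta>0$ with
\[(1-\gamma)+4\delta/\theta<t-s,\]
and put $N=B(0,2r/(1-\gamma))$.

Call a triple $(k,u,v)$ \emph{admissible} if $k\in\B$ and $(f-k)(m_{uv})>t$. Then $m_{uv}\in P$. To such a triple we associate the functions
\[L=\gamma k(v)-d(\cdot,v),\qquad U=\gamma k(u)+d(\cdot,u).\]
They satisfy $L\le\gamma k\le U$ on $M$. For $x\notin N$ we have $d(x,0)-2r\ge\gamma d(x,0)$, whence
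\begin{equation}\label{eq:far}
L\le\gamma g\le U\quad\text{on }M\setminus N\text{ for every }g\in\B.
\end{equation}
Let $W$ be the weak closure in $\ell_\infty(N)\oplus_\infty\ell_\infty(N)$ of the set of all these pairs $(L|_N,U|_N)$. By stability and (G1), the set $\{d(\cdot,u)|_N\colon u\in B(0,r)\}$ is relatively weakly compact. Hence $W$ is weakly compact.

\medskip
\textbf{Step 1.} \emph{If $g\in\B$, $(L,U)\in W$ and $L-\delta\le\gamma g\le U+\delta$ on $N$, then $\gamma g\in\overline{D_s}^{\,w}$.}

By the Eberlein--\v Smulian theorem there are admissible triples $(k_i,u_i,v_i)$ whose pairs $(L_i|_N,U_i|_N)$ converge weakly to $(L,U)$. Define $1$-Lipschitz functions on $M$ by
\[h_i=\max\big\{L_i-2\delta,\ \min\{\gamma g,\ U_i+2\delta\}\big\}.\]
Then $h_i(v_i)\ge\gamma k_i(v_i)-2\delta$ and, as $L_i\le U_i$, also $h_i(u_i)\le\gamma k_i(u_i)+2\delta$. Therefore
\[(f-h_i)(m_{u_iv_i})\ge(f-k_i)(m_{u_iv_i})-(1-\gamma)-4\delta/\theta>s,\]
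so $h_i\in D_s$. By \eqref{eq:far} and the assumption on $g$, we have $h_i=\gamma g$ outside
\[A_i=\{x\in N\colon|L_i(x)-L(x)|+|U_i(x)-U(x)|>\delta\}.\]
In $\ell_\infty(N)=C(\beta N)$, a bounded sequence is weakly null if and only if it tends to zero pointwise on $\beta N$. Thus $|L_i-L|+|U_i-U|$ is weakly null as well. For every finite, finitely additive measure $\nu\ge0$ on $M$ it follows that
\[\nu(A_i)\le\frac1\delta\int_N\big(|L_i-L|+|U_i-U|\big)\,d\nu\to0.\]
By Lemma~\ref{lem:measure}, $h_i\to\gamma g$ weakly.

\medskip
\textbf{Step 2.} The set
\[E=\{(h,(L,U))\in\B\times W\colon L\le\gamma h\le U\text{ on }N\}\]
is compact in the product of the $w^*$-topology and the weak topology. Its projection to $\B$ contains $D_t$, and hence the $w^*$-closure of $D_t$. So $\gamma\overline{D_t}^{\,w^*}\subseteq\overline{D_s}^{\,w}$ by Step~1.

Now let $g\in\clconv^{w^*}D_t$. The barycentres of the first coordinate under Radon probability measures on $E$ form a $w^*$-compact convex set containing $D_t$. Hence there is such a measure $\lambda$ with
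\[g(x)=\int_Eh(x)\,d\lambda(h,w)\qquad(x\in M).\]
Apply (G2) to the image of $\lambda$ on $W$. Since closed balls are weakly closed, there are countably many disjoint weakly Borel sets $W_n\subseteq W$ of norm diameter at most $\delta$ such that the sets $E_n=E\cap(\B\times W_n)$ have measures $\lambda_n>0$ with $\sum_n\lambda_n=1$. Put
\[g_n(x)=\frac1{\lambda_n}\int_{E_n}h(x)\,d\lambda(h,w).\]
Then $g_n\in\B$, and $g=\sum_n\lambda_ng_n$ with convergence in norm. Fix $n$ and $(L,U)\in W_n$. Every $(h,w)\in E_n$ satisfies $L-\delta\le\gamma h\le U+\delta$ on $N$, and so the average $g_n$ satisfies the same inequalities. By Step~1, $\gamma g_n\in\overline{D_s}^{\,w}\subseteq\clconv D_s$. Consequently $\gamma g\in\clconv D_s$.

As $\gamma$ can be taken arbitrarily close to $1$, both inclusions are proved.
\end{proof}

Since $\Delta_\eps(f)\subseteq D_{2-2\eps}$ and $D_{2-3\eps}\subseteq\Delta_{3\eps}(f)$ for small $\eps$, we obtain the main result of this section.

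\begin{thm}\label{thm:stable}
Let $M$ be a stable metric space, for example a subset of $L_p$ with $1\le p<\infty$, and let $f\in S_{\Lip_0(M)}$.
\begin{enumerate}
\item $f$ is a Daugavet-point if and only if it is a $w^*$-Daugavet-point, if and only if it satisfies the condition of Theorem~\ref{thm:general}(1).
\item $f$ is a $\Delta$-point if and only if it is a $w^*$-$\Delta$-point, if and only if it satisfies the condition of Theorem~\ref{thm:general}(2).
\end{enumerate}
\end{thm}

\begin{rem}
Proposition~\ref{prop:stable} gives more. By its first inclusion, super Daugavet-points and super $\Delta$-points \cite{MPR} also coincide with their $w^*$-versions over stable spaces. By the second, the Daugavet constant and the $\Delta$-constant \cite{CJ} of any $f\in\B$ can be computed with $w^*$-slices alone.
\end{rem}

\section{Necessity of the assumptions}

A single metric space may satisfy the conclusion of Theorem~\ref{thm:stable} without being stable. For example, over any Banach space each norm one function is a Daugavet-point, by Lemma~\ref{lem:escape}. We show that stability becomes necessary once subsets are allowed.

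In this section, a symbol such as $\lim_{i\le j}$ denotes the limit as $\min\{i,j\}\to\infty$ over the indicated pairs. By Ramsey's theorem and a diagonal argument, any two bounded sequences have subsequences for which the limits
\begin{equation}\label{eq:limits}
r=\lim_{i\le j}d(p_i,q_j),\qquad R=\lim_{i>j}d(p_i,q_j),\qquad a=\lim_{i\ne j}d(p_i,p_j)
\end{equation}
exist. (To include $i=j$ in the first limit, pass at the end to $(p_{2i})$ and $(q_{2j+1})$.) The triangle inequality gives
\begin{equation}\label{eq:a}
R-r\le a\le2r.
\end{equation}
In a space that is not stable we can arrange $r<R$, after interchanging the two sequences at the outset if necessary. Dependence of a distance on the order of the indices is also what drives \cite[Example~5.10]{Vee} and the examples in \cite[Section~3]{HKO1}.

We write $Z\oplus_\infty\R$ for $Z\times\R$ with the maximum metric.

\begin{thm}\label{thm:metric}
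For a metric space $Z$ the following are equivalent:
\begin{enumerate}
\item $Z$ is stable;
\item for all $M\subseteq Z\oplus_\infty\R$, each $w^*$-Daugavet-point of $\Lip_0(M)$ is a Daugavet-point;
\item for all $M\subseteq Z\oplus_\infty\R$, each $w^*$-$\Delta$-point of $\Lip_0(M)$ is a $\Delta$-point;
\item for all $M\subseteq Z\oplus_\infty\R$, each $w^*$-Daugavet-point of $\Lip_0(M)$ is a $\Delta$-point.
\end{enumerate}
\end{thm}

\begin{proof}
If $Z$ is stable, then so is $Z\oplus_\infty\R$. Thus (1) implies (2) and (3) by Theorem~\ref{thm:stable}, and each of these implies (4).

Suppose that $Z$ is not stable, and take sequences as in \eqref{eq:limits} with $r<R$. Let $\ell=(R-r)/4$ and $\eta=\ell/4$. By \eqref{eq:a}, $a\ge4\ell$ and $r\ge2\ell$. After dropping finitely many terms, all the distances in \eqref{eq:limits} are within $\eta$ of their limits. Let $b$ exceed both $\ell$ and the diameter of $\{p_i,q_i\colon i\in\N\}$. Let $M$ consist of the points
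\[u_i=(p_i,\ell),\qquad v_i=(p_i,0),\qquad x_i=(q_i,r+\ell),\qquad y=(p_1,-b),\]
and define
\[f(u_i)=\ell,\qquad f(v_i)=0,\qquad f(x_i)=r+\ell/2,\qquad f(y)=-b+\ell/2.\]
Then $f(m_{u_iv_i})=1$, while $|f(z)-f(z')|\le d(z,z')-\ell/2$ for every two-point set $\{z,z'\}$ not of the form $\{u_i,v_i\}$. So $\|f\|=1$. As $M$ is bounded, for small $\eps$ the only molecules in $S(f,2\eps)$ are the $m_{u_iv_i}$.

Let $\eps<1/4$ be that small and let $h\in\Delta_\eps(f)$. By \eqref{eq:flip}, $h(v_i)-h(u_i)>\ell/2$ for some $i$. For $j\ge i$ this gives
\[h(x_j)-h(y)\le d(x_j,u_i)+d(y,v_i)-\ell/2\le r+b-\ell/4.\]
The map $h\mapsto\limsup_j(h(x_j)-h(y))$ is convex and norm continuous, and its value at $f$ is $r+b$. Hence $f$ is not a $\Delta$-point.

We claim that for any $z,z'\in M$ and all large $i$,
\begin{equation}\label{eq:ltp}
d(z,z')+2\ell\le d(z,u_i)+d(z',u_i).
\end{equation}
If $z'\in\{u_k,v_k\}$, then for large $i$ we have $d(z',u_i)\ge a-\eta\ge3\ell+2\eta$ and
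\[d(z,z')\le d(z,u_k)+\ell\le d(z,u_i)+2\eta+\ell.\]
If $z=x_j$ and $z'$ is $y$ or some $x_k$, use $d(z,z')\le d(z,u_1)+d(z',u_1)$. Here $d(y,u_1)=d(y,u_i)$, and $d(x_l,u_1)\le d(x_l,u_i)-3\ell$ whenever $i>l$. The case $z=z'=y$ is clear, and the remaining cases follow by symmetry.

Since $d(u_i,v_i)=\ell$, inequality \eqref{eq:ltp} yields $d(z,z')+\ell\le d(z,u_i)+d(z',v_i)$. By Lemma~\ref{lem:patch}, each $g\in\B$ agrees on any given finite set with a $1$-Lipschitz $h$ such that $\|f-h\|=2$. So $f$ is a $w^*$-Daugavet-point, and (4) fails.
\end{proof}

For $\Delta$-points and subsets of a Banach space, the extra coordinate is not needed. We also show that the remaining part of Veeorg's theorem, the equivalence of Daugavet- and $\Delta$-points, fails inside every infinite-dimensional Banach space.

\begin{thm}\label{thm:banach}
Let $X$ be a Banach space.
\begin{enumerate}
\item $X$ is stable if and only if, for all $M\subseteq X$, each $w^*$-$\Delta$-point of $\Lip_0(M)$ is a $\Delta$-point.
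\item $X$ is finite-dimensional if and only if, for all $M\subseteq X$, each $\Delta$-point of $\Lip_0(M)$ is a Daugavet-point. The same holds with $w^*$-Daugavet-points in place of Daugavet-points.
\end{enumerate}
\end{thm}

\begin{proof}
The ``only if'' parts follow from Theorem~\ref{thm:stable} and from \cite[Theorem~4.7]{Vee} applied to the closure of $M$. For the converses, fix $e\in S_X$ and $e^*\in S_{X^*}$ with $e^*(e)=1$.

(1) Suppose that $X$ is not stable, and take sequences as in \eqref{eq:limits} with $r<R$. Passing to subsequences and translating, we may assume that $e^*(p_i)\to0$ and that
\[r(s)=\lim_{i\le j}\|p_i+se-q_j\|,\qquad R(s)=\lim_{i>j}\|p_i+se-q_j\|\]
exist for all rational, and hence all real, $s$. These functions are convex and tend to infinity as $|s|\to\infty$, and $r(0)<R(0)$. After changing the signs of $e$ and $e^*$ if necessary, $R(s)\ge R(0)$ for $s\ge0$. Pick $s_0>0$ with $r(0)<r(s_0)<R(0)$. By convexity, $r(\cdot)$ is strictly increasing on $[s_0,\infty)$. Replace $q_j$ by $q_j-s_0e$ and write $\rho$ for the new value of $r(0)$. Now
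\[R(s)>\rho\quad(s\ge0),\qquad r(s)>\rho\quad(s>0),\]
and $0<a\le2\rho$ by \eqref{eq:a}. Choose $\delta\in(0,a/3)$ so small that, with $\ell=a-\delta$,
\[\rho+2\delta<\min\{R(0),\,r(\ell),\,R(\ell)\}.\]
The number $t=\rho-a+3\delta$ satisfies $|t|<\rho$ and $t+\ell=\rho+2\delta$.

Put $u_i=p_i$ and $v_i=p_i+\ell e$. Let $M=\{u_i,v_i,q_i\colon i\ge n\}$, where $n$ is large enough for the estimates below. Define $f=-e^*$ at the points $u_i,v_i$, and $f(q_i)=t$. Thus $f(u_i)\to0$, $f(v_i)\to-\ell$ and $f(m_{u_iv_i})=1$.

On the pairs $(u_i,u_k)$ and $(v_i,v_k)$, $i\neq k$, the differences of $f$ tend to $0$ and the distances tend to $a$. On $(u_i,q_k)$ the absolute differences tend to $|t|<\min\{\rho,R(0)\}$. On $(v_i,q_k)$ they tend to $t+\ell<\min\{r(\ell),R(\ell)\}$. Also $\|u_i-v_k\|\ge f(u_i)-f(v_k)\to\ell$. So for large $n$ the function $f$ is well defined and has norm one, and for small $\eps$ each molecule in $S(f,2\eps)$ has the form $m_{u_iv_k}$. We may further assume that $2\eps\ell<\delta/8$ and, for all indices from $n$ on,
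\[\|u_i-v_k\|>\ell-\frac\delta8,\qquad\|v_j-v_k\|<a+\frac\delta8,\qquad\|u_i-q_j\|<\rho+\frac\delta8\quad(i\le j).\]
If $h\in\Delta_\eps(f)$, then by \eqref{eq:flip} there are $i,k$ with $h(v_k)-h(u_i)>\ell-\delta/4$. For $j\ge i$ we get
\[h(q_j)-h(v_j)\le\|q_j-u_i\|+\|v_j-v_k\|-\ell+\delta/4\le\rho+3\delta/2.\]
Since $f(q_j)-f(v_j)\to\rho+2\delta$, it follows as in the previous proof that $f$ is not a $\Delta$-point.

For $i>n$, let $h_i=f$ on $\{u_k,v_k,q_k\colon n\le k<i\}$, and set $h_i(u_i)=f(v_i)$ and $h_i(v_i)=f(u_i)$. The table lists the limits of the absolute differences of $h_i$, and lower bounds for the lower limits of the distances, as $k\to\infty$ with $i>k$.
\[
\begin{array}{c|cccc}
\text{pair}&(u_i,u_k),\ (v_i,v_k)&(u_i,v_k),\ (v_i,u_k)&(u_i,q_k)&(v_i,q_k)\\ \hline
\text{difference}&\ell&0&t+\ell&|t|\\
\text{distance}&a&\ell&R(0)&R(\ell)
\end{array}
\]
In each column the first number is strictly smaller than the second. Hence, if $n$ is large, all the $h_i$ are $1$-Lipschitz. Their $1$-Lipschitz extensions to $M$ converge to $f$ pointwise and are at distance $2$ from $f$. So $f$ is a $w^*$-$\Delta$-point.

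(2) Let $X$ be infinite-dimensional. Starting from a bounded separated sequence, we find $(p_i)$ such that $\lim_{i\ne j}\|p_i-p_j\|=1$, $e^*(p_i)\to0$, and $\tau(s)=\lim_i\|p_i+se\|$ exists for all $s$. As $\tau(s)-s$ is bounded on $[0,\infty)$, there is $s$ with
\[\tau(s)>1\quad\text{and}\quad\tau(s+3/4)>\tau(s)+1/2.\]
Put $x=-se$, $u_i=p_i$, $v_i=p_i+\frac34e$ and $M=\{x\}\cup\{u_i,v_i\colon i\ge n\}$, with $n$ large. Let $f(x)=0$ and $f=-e^*$ elsewhere, so that $f(u_i)\to0$ and $f(v_i)\to-3/4$. The limiting distances within $(u_i)$, within $(v_i)$, and from $x$ are all at least $1$. As in (1), it follows that $\|f\|=1$ and that interchanging the values of $f$ at $u_i$ and $v_i$ gives a $1$-Lipschitz function $h_i$ on $M$. We have $\|f-h_i\|=2$, and $h_i\to f$ weakly by Lemma~\ref{lem:measure}. Thus $f$ is a $\Delta$-point.

For small $\eps$ the molecules in $S(f,2\eps)$ again have the form $m_{u_iv_k}$. So, with $n$ large and $\eps$ small, each $h\in\Delta_\eps(f)$ satisfies $h(v_k)-h(u_i)>7/10$ for some $i,k$, and then
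\[h(x)-h(v_n)\le\|x-u_i\|+\|v_n-v_k\|-\frac7{10}\le\tau(s)+\frac25<\|x-v_n\|-\frac1{10}.\]
Hence $\sup\{h(m_{xv_n})\colon h\in\Delta_\eps(f)\}<1$, and $f$ is not a $w^*$-Daugavet-point.
\end{proof}

We do not know whether Theorem~\ref{thm:banach}(1) has an analogue for Daugavet-points with subsets of $X$ itself. With subsets of $X\oplus_\infty\R$ it does, by Theorem~\ref{thm:metric}.

\section{Non-existence of a sequential criterion for Daugavet-points}

Let $M$ be countable, so that $(\B,w^*)$ is compact and metrizable. The conditions in Theorem~\ref{thm:general}(1)--(3) quantify only over countable sets. Hence the $w^*$-Daugavet-points, the $w^*$-$\Delta$-points and the $\Delta$-points form Borel subsets of $\B$. Condition (4) has one universal quantifier over functions $g$, and $g\mapsto\sigma_g(x,y)$ is Borel. So the set of Daugavet-points is coanalytic.

Conditions (5) and (6) of \cite[Theorem~4.7]{Vee}, and the sufficient condition of \cite[Proposition~4.6]{Vee}, have a different shape. They ask that for each rational $\eps>0$ there exist a sequence of molecules, and possibly a sequence of subsets of $M$, in some Borel relation to $f$. Any condition of this shape defines an analytic set. The next theorem shows that no such condition characterizes Daugavet-points in general, and that the quantifier over $g$ cannot be replaced by countable ones. We use the classical fact that the well-founded trees form a complete coanalytic subset of the Polish space of trees on $\N$ \cite[27.1 and 32.B]{Kec}.

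\begin{thm}\label{thm:coanalytic}
There is a countable metric space $M$, with all nonzero distances equal to $1$ or $2$, such that the set of Daugavet-points of $\Lip_0(M)$ is complete coanalytic in $(\B,w^*)$. In particular, this set is not analytic.
\end{thm}

\begin{proof}
Let $\Sigma=\N^{<\N}$, ordered by extension $\preceq$, and write $\Sigma$ as an increasing union of finite sets $\Sigma_n$. For $t\in\Sigma$ and $n\in\N$ let
\[Q_{t,n}=\{s\in\Sigma\setminus\Sigma_n\colon t\not\preceq s\}.\]
The space $M$ consists of distinct points $x_s,y_s,u_{t,n},v_{t,n}$, where $s,t\in\Sigma$ and $n\in\N$, with base point $x_\emptyset$. We set
\begin{align*}
d(u_{t,n},v_{t,n})&=1,\\
d(x_s,u_{t,n})=d(y_s,v_{t,n})&=1\quad\text{if }s\in Q_{t,n},\\
d(x_s,y_{s'})&=1\quad\text{if $s$ and $s'$ are incomparable},
\end{align*}
and let all other nonzero distances be $2$. For a tree $T\subseteq\Sigma$, let $f_T(u_{t,n})=1/2$ and $f_T(v_{t,n})=-1/2$ whenever $t\notin T$, and let $f_T=0$ at all other points. The map $T\mapsto f_T$ is continuous into $(\B,w^*)$. The function $f_T$ takes the value $1$ at the molecules $m_{u_{t,n}v_{t,n}}$ with $t\notin T$, and is at most $1/2$ at all other molecules. It suffices to prove that $f_T$ is a Daugavet-point if and only if $T$ is well-founded.

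\medskip
\textbf{Case 1.} Suppose that $T$ has an infinite branch $\beta$. If $T=\Sigma$, then $f_T=0$, so assume $T\ne\Sigma$. Let $h\in\Delta_{1/4}(f_T)$. By \eqref{eq:flip}, $h(v_{t,n})-h(u_{t,n})>1/2$ for some $t\notin T$ and some $n$. Since $t$ is not an initial segment of $\beta$, we have $\beta|k\in Q_{t,n}$ for large $k$. Therefore
\[\limsup_k\big(h(x_{\beta|k})-h(y_{\beta|k})\big)\le3/2,\]
and this inequality persists on $\clconv\Delta_{1/4}(f_T)$. It fails for the $1$-Lipschitz function that equals $1$ at all $x_{\beta|k}$, $-1$ at all $y_{\beta|k}$, and $0$ elsewhere. So $f_T$ is not a Daugavet-point.

\medskip
\textbf{Case 2.} Suppose that $T$ is well-founded; in particular $T\ne\Sigma$. Fix $g\in\B$ and $\eta\in(0,1)$. We claim that there are $t\notin T$ and $n_0$ with
\begin{equation}\label{eq:good}
g(x_s)-g(y_{s'})\le1+\eta\qquad\text{for all }s,s'\in Q_{t,n_0}.
\end{equation}

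Assume otherwise. For each $t\notin T$ choose $s_n,s'_n\in Q_{t,n}$ with $g(x_{s_n})-g(y_{s_n'})>1+\eta$, and pass to a subsequence along which $g(x_{s_n})$ converges. This yields a real number $\alpha_t$ and infinite sets $I_t,J_t\subseteq\Sigma$, containing no extension of $t$, such that
\[g(x_s)>\alpha_t\quad(s\in I_t),\qquad g(y_{s'})<\alpha_t-1\quad(s'\in J_t).\]
Suppose that $\alpha_t\ge\alpha_{t'}$. Then $g(x_s)-g(y_{s'})>1$ for all $s\in I_t$ and $s'\in J_{t'}$, so every such $s$ is comparable with every such $s'$. A node has only finitely many initial segments. Hence each $s\in I_t$ is extended by all but finitely many elements of $J_{t'}$. Any two elements of $I_t$ thus have a common extension, so $I_t$ is a chain. By symmetry $J_{t'}$ is a chain, and therefore so is $I_t\cup J_{t'}$.

Taking $t'=t$, we see that $I_t\cup J_t$ consists of initial segments of a unique $\beta_t\in\N^\N$. Taking arbitrary $t,t'\notin T$, we see that $\beta_t$ does not depend on $t$; call it $\beta$. No $t\notin T$ is an initial segment of $\beta$, because $I_t$ contains no extension of $t$. So $\beta$ is an infinite branch of $T$. This contradiction proves the claim.

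Let $n\ge n_0$ and $A_n=\{u_{t,n},v_{t,n}\}$. For $x,y\notin A_n$ we have
\[g(x)-g(y)+1-\eta\le d(x,u_{t,n})+d(y,v_{t,n}).\]
Indeed, the right-hand side is at least $3$ unless $x=x_s$ and $y=y_{s'}$ with $s,s'\in Q_{t,n}\subseteq Q_{t,n_0}$, and in that case \eqref{eq:good} applies. Lemma~\ref{lem:patch} gives $h_n\in\Delta_\eta(f_T)$ with $h_n=g$ outside $A_n$. The sets $A_n$ are pairwise disjoint, so $h_n\to g$ weakly. Thus $g\in\clconv\Delta_\eta(f_T)$, and $f_T$ is a Daugavet-point.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AHLP} Trond A. Abrahamsen, Rainis Haller, Vegard Lima, and Katriin Pirk, \emph{Delta- and Daugavet-points in Banach spaces}, Proc. Edinb. Math. Soc. (2) \textbf{63} (2020), no.~2, 475--496.

\bibitem{CJ} Geunsu Choi and Mingu Jung, \emph{The Daugavet and Delta-constants of points in Banach spaces}, arXiv:2307.10647 (2023).

\bibitem{Far} Jeff D. Farmer, \emph{Extreme points of the unit ball of the space of Lipschitz functions}, Proc. Amer. Math. Soc. \textbf{121} (1994), 807--813.

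\bibitem{Gro} Alexander Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. \textbf{74} (1952), 168--186.

\bibitem{HKO1} Rainis Haller, Jaan Kristjan Kaasik, and Andre Ostrak, \emph{Separating diameter two properties from their weak-star counterparts in spaces of Lipschitz functions}, arXiv:2404.11430 (2024).

\bibitem{HKO2} Rainis Haller, Jaan Kristjan Kaasik, and Andre Ostrak, \emph{The local diameter two property and the diameter two property in spaces of Lipschitz functions}, arXiv:2501.10082 (2025).

\bibitem{HOP} Rainis Haller, Andre Ostrak, and M\"art P\~oldvere, \emph{Diameter two properties for spaces of Lipschitz functions}, arXiv:2205.13287 (2022).

\bibitem{JRZ} Mingu Jung and Abraham Rueda Zoca, \emph{Daugavet points and $\Delta$-points in Lipschitz-free spaces}, Studia Math. \textbf{265} (2022), no.~1, 37--55.

\bibitem{Kec} Alexander S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

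\bibitem{KM} Jean-Louis Krivine and Bernard Maurey, \emph{Espaces de Banach stables}, Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem{Lin} Joram Lindenstrauss, \emph{Weakly compact sets---their topological properties and the Banach spaces they generate}, Symposium on Infinite-Dimensional Topology, Ann. of Math. Studies 69, Princeton Univ. Press, 1972, 235--273.

\bibitem{MPR} Miguel Mart\'in, Yo\"el Perreau, and Abraham Rueda Zoca, \emph{Diametral notions for elements of the unit ball of a Banach space}, arXiv:2301.04433 (2023).

\bibitem{Meg} Michael Megrelishvili, \emph{Lipschitz-free spaces: a topometric approach and group actions}, arXiv:2408.15208 (2024).

\bibitem{PRZ} Anton\'in Proch\'azka and Abraham Rueda Zoca, \emph{A characterisation of octahedrality in Lipschitz-free spaces}, Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), no.~2, 569--588.

\bibitem{Vee} Triinu Veeorg, \emph{Daugavet- and Delta-points in spaces of Lipschitz functions}, arXiv:2206.03475 (2022).

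\bibitem{Weaver} Nik Weaver, \emph{Lipschitz algebras}, second edition, World Scientific, Hackensack, NJ, 2018.

\end{thebibliography}

\end{document}
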